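\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Claim}{Claim}
\newtheorem{Rem}{Remark}[section]

\newcommand{\h}{\mathfrak h}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{THE MOTIVE OF THE FANO SURFACE VIA ITS DIAGONAL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Diaz's theorem that the Albanese map exhibits the Chow motive of the Fano surface of a smooth cubic threefold as a summand of the motive of an Abelian variety. The splitting is read off from a formula for the diagonal, obtained by adjunction. The argument works over any field.
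\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\PP^4$ be a smooth cubic threefold over an arbitrary field $k$. Its lines are parametrized by a smooth, geometrically connected projective surface $S$ (\cite{AK} 1.3, 1.12, 1.16). Let $i:S\to A$ be the Albanese morphism based at a rational point; if there is no such point, take $A$ to be the Albanese torsor. We write $\h$ for the contravariant functor to the category $\M_k$ of Chow motives with rational coefficients. The following theorem is due to Diaz \cite{D} in characteristic $\neq2$.

\begin{Thm}\label{1}
The morphism $\h(i):\h(A)\to\h(S)$ has a right inverse in $\M_k$.
\end{Thm}

In particular, $\h(S)$ is finite-dimensional in the sense of Kimura. The proof in \cite{D} uses a form of Manin's principle to reduce to the surjectivity of $i^*$ on Chow groups over all algebraically closed extensions of $k$. For divisors, this surjectivity comes from the isomorphism $H^2(A)\cong H^2(S)$ and the Tate conjecture for divisors on Abelian varieties. For $0$-cycles, it comes from Bloch's theorem that $CH^2(S)$ is generated by products of divisors (\cite{B} 1.7).

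Over $\mathbb C$, Laterveer \cite{L} gave a second proof of finite-dimensionality. He resolves the birational map of Galkin and Shinder \cite{GS} to split a twist of $\h(S)$ off $\h(X^{[2]})$, and then uses the finite-dimensionality of $\h(X)$. Theorem \ref{1} can be recovered from this by inverting $i^*$ on $H^2$ by an algebraic correspondence and applying Kimura's nilpotence theorem. Fu, Laterveer and Vial (\cite{FLV} Theorem 3) later computed $\h(S)$ in terms of $\h(X)$ by establishing Franchetta properties for universal families.

The proof of Theorem \ref{1} given here uses none of these results, and no cohomology. We write the diagonal of $S$ as a quadratic expression in the incidence divisor. The Poincar\'e bundle shows that all the ingredients of this expression come from $S\times A$, except possibly two classes on $S$. Letting the expression act on the Pl\"ucker class and on its square then shows that these two come from $A$ as well.

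The formula for the diagonal is the threefold analogue of Voisin's relation for the variety of lines of a cubic fourfold (\cite{V} Proposition 3.3, numbered 2.3 on arXiv). We prove it by her method, and we find the coefficient of the diagonal by counting degrees, as Shen and Vial do (\cite{SV} Proposition 17.4). The corresponding relations among $0$-cycles on $S$ go back to Bloch; see also \cite{SV0} Remark 2.9. What this note adds is the direct passage from such a formula to the splitting of $\h(i)$.

The second theorem of \cite{D} then follows from Kimura's nilpotence theorem and a comparison of Betti numbers.

\begin{Thm}\label{2}
The morphism $\h^2(A)\to\h^2(S)$ induced by $i$ is an isomorphism in $\M_k$.
\end{Thm}

Section \ref{diag} proves the formula, Section \ref{proof} deduces Theorem \ref{1}, and Section \ref{fd} treats Theorem \ref{2}. Chow groups have rational coefficients. For a class $\alpha$ on a variety $V$, we put $\alpha_1=\pr_1^*\alpha$ and $\alpha_2=\pr_2^*\alpha$ on $V\times V$.

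\section{A Formula for the Diagonal}\label{diag}

In this section $k$ is algebraically closed. Let $p:P\to S$ be the universal line and $q:P\to X$ the natural map. Let $h$ denote the hyperplane class on $X$, and also its pull-back to $P$. Put
\[
g=p_*h^2\in CH^1(S),\qquad s=p_*h^3\in CH^2(S),
\]
and define the incidence class
\[
I=(p\times p)_*(q\times q)^*\Delta_X\in CH^1(S\times S).
\]
This class is symmetric, and its restriction to $\{\ell\}\times S$ is $C_\ell:=p_*q^*[\ell]$. We need the following classical facts, where $\sim$ denotes algebraic equivalence:
\begin{equation}\label{num}
3C_\ell\sim g,\qquad \deg g^2=45,\qquad \deg s=18.
\end{equation}
For the first, a smooth hyperplane section of $X$ is a cubic surface, so it contains three coplanar lines. Their sum has class $h^2$, and each is algebraically equivalent to $\ell$ on $X$ because $S$ is connected. Now apply $p_*q^*$.

For the other two, let $E$ be the dual of the tautological subbundle on the Grassmannian $G(2,5)$, and put $c=c_2(E)$. The projective bundle formula gives $g=c_1(E)$ and $s=g^2-c$. The surface $S$ is the zero scheme of a section of $\Sym^3E$, so its class is $9c(2g^2+c)$. On $G(2,5)$ the monomials $cg^4$, $c^2g^2$, $c^3$ have degrees $2$, $1$, $1$. Hence $\deg g^2=45$ and $\deg c=27$ on $S$.

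\begin{Prop}\label{formula}
In $CH^2(S\times S)$ we have
\begin{equation}\label{main}
2\Delta_S=I^2-I\,(g_1+g_2)+\tfrac23\,(s_1+g_1g_2+s_2).
\end{equation}
\end{Prop}

\noindent Let $B$ be the complement of the diagonal in $S\times S$, and let $\pi:Y\to B$ be the restriction of $p\times p$ over $B$. Let $W\subset Y$ be the scheme-theoretic inverse image of $\Delta_X$ under $q\times q$. The proof consists of two claims and a count of degrees.

\begin{Claim}
The class of $W$ in $Y$ is the pull-back of $\Delta_X$, and its normal bundle is the pull-back of $T_X$. The map $\pi$ embeds $W$ in $B$ as a Cartier divisor of class $I|_B$.
\end{Claim}

\begin{proof}[Proof of Claim]
The fibre of $W\to B$ over $(\ell,\ell')$ is the scheme $\ell\cap\ell'$. As the lines are distinct, it is empty or a single reduced point. The proper map $W\to B$ is therefore a closed embedding. It is not surjective, since a smooth cubic surface contains two skew lines. As $B$ is irreducible, it follows that $\dim W\leq3$.

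On the other hand, $W$ is locally cut out by three equations in the smooth sixfold $Y$. So these equations form a regular sequence, which gives the class and the normal bundle. It also shows that $W$ has pure dimension $3$ and no embedded components. Such a subscheme of the smooth fourfold $B$ is a Cartier divisor, and its class is $\pi_*[W]=I|_B$.
\end{proof}

\begin{Claim}
The right-hand side of (\ref{main}) restricts to zero on $B$.
\end{Claim}

\begin{proof}[Proof of Claim]
We have $c_1(T_X)=2h$, and the relative Euler sequence gives $K_{P/S}=g-2h$. Computing the canonical class of $W$ by adjunction in $B$ and in $Y$, we get
\[
(K_B+I)|_W=\bigl(K_B+(g_1-2h_1)+(g_2-2h_2)+2h_2\bigr)\big|_W .
\]
Thus $I|_W=(g_1+g_2-2h_1)|_W$. Pushing forward gives, on $B$,
\begin{equation}\label{adj}
I^2=I\,(g_1+g_2)-2\,(p\times p)_*(q\times q)^*(h_1\cdot\Delta_X).
\end{equation}
Now $X\times X$ is a divisor of class $3h_1$ in $\PP^4\times X$. The push-forward of $\Delta_X$ to $\PP^4\times X$ is the restriction of $\Delta_{\PP^4}=\sum_j h_1^jh_2^{4-j}$. Restricting it back to $X\times X$ yields
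\[
3h_1\cdot\Delta_X=h_1^3h_2+h_1^2h_2^2+h_1h_2^3 .
\]
Since $p_*h=1$, the map $(p\times p)_*(q\times q)^*$ sends this class to $s_1+g_1g_2+s_2$. Substituting in (\ref{adj}) proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{formula}]
By the localization sequence (\cite{F} Proposition 1.8), the right-hand side of (\ref{main}) equals $a\Delta_S$ for some $a\in\Q$. Restrict to $\{\ell\}\times S$ and take degrees. By (\ref{num}),
\[
a=\deg\bigl(C_\ell^2-C_\ell\, g+\tfrac23s\bigr)=5-15+12=2.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{1}}\label{proof}

A morphism $\h(S)\to\h(A)$ is a class $\gamma\in CH^2(S\times A)$, and $\h(i)\circ\gamma=(\id_S\times i)^*\gamma$ (\cite{F} Proposition 16.1.1). So we must show that $\Delta_S$ belongs to the subring
\[
R=(\id_S\times i)^*CH^*(S\times A)\subset CH^*(S\times S).
\]
This ring contains $\alpha_1$ for every $\alpha\in CH^*(S)$, and it contains $\alpha_2$ whenever $\alpha\in i^*CH^*(A)$. Moreover, any $\Gamma=(\id_S\times i)^*\gamma$ in $R$ satisfies
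\begin{equation}\label{act}
\Gamma_*\alpha:=\pr_{2*}(\Gamma\cdot\alpha_1)=i^*(\gamma_*\alpha)\in i^*CH^*(A).
\end{equation}

We may assume that $k$ is algebraically closed. Indeed, an equation $(\id_S\times i)^*\gamma=\Delta_S$ over $\bar k$ already holds over a finite extension $L$ of $k$. Push-forward from $L$ to $k$ commutes with $(\id_S\times i)^*$ (\cite{F} Theorem 6.2), so the push-forward of $\gamma/[L:k]$ is a solution over $k$.

Put $D=3I-g_1-g_2$ and $z=6s-2g^2$. Multiplying (\ref{main}) by $9$ and substituting $3I=D+g_1+g_2$, we obtain
\begin{equation}\label{split}
18\Delta_S=\Gamma+(2g_1-D)\,g_2+z_2,\qquad\text{where}\quad\Gamma=D^2-Dg_1+z_1 .
\end{equation}
The theorem is therefore a consequence of the next statement.

\begin{Prop}\label{three}
The classes $D$, $g_2$ and $z_2$ belong to $R$.
\end{Prop}

\begin{proof}
By (\ref{num}), $D$ is the class of a line bundle that is algebraically trivial on each $\{\ell\}\times S$. This bundle defines a morphism $u:S\to\Pic^0(S)_{\mathrm{red}}$. By the duality between the Albanese and Picard varieties (\cite{G} Th\'eor\`eme 3.3), $i^*$ identifies the dual Abelian variety $\hat A$ with $\Pic^0(S)_{\mathrm{red}}$. If $\mathcal P$ is the Poincar\'e bundle on $\hat A\times A$, then $D$ and $(u\times i)^*c_1(\mathcal P)$ differ by a class pulled back from the first factor. Hence $D\in R$, and so $\Gamma\in R$.

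Next, let (\ref{split}) act on $g$. By symmetry, $D$ is also algebraically trivial on each $S\times\{\ell\}$, so $\pr_{2*}(Dg_1)=0$. Since $\pr_{2*}(g_1^2)=45$ and $\pr_{2*}(g_1)=0$, we find
\[
18g=\Gamma_*g+90g .
\]
By (\ref{act}), $g=-\frac1{72}\Gamma_*g$ lies in $i^*CH^1(A)$. Hence $g_2\in R$.

It now follows from (\ref{split}) that $18\Delta_S-z_2\in R$. Letting this class act on $g^2$ and using (\ref{act}) again, we find
\[
18g^2-45z\in i^*CH^2(A).
\]
As $g$ comes from $A$, so does $g^2$, and therefore so does $z$. Hence $z_2\in R$.
\end{proof}

\begin{Rem}
Over an algebraically closed field, the argument divides only by $2$, $3$ and $5$. In that case Theorem \ref{1} holds with coefficients in $\mathbb Z[1/30]$.
\end{Rem}

\section{Finite-dimensionality and the Second Theorem}\label{fd}

A motive is \emph{finite-dimensional} if it is a direct sum of a motive with a vanishing exterior power and a motive with a vanishing symmetric power. We use the following general facts.

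\begin{Thm}[Kimura \cite{K}]\label{Kim}
Motives of Abelian varieties and of finite \'etale $k$-schemes are finite-dimensional, and the property passes to tensor products and direct summands. A homologically trivial endomorphism of a finite-dimensional motive is nilpotent.
\end{Thm}

Thus $\h(A)$ is finite-dimensional. (If $A$ is only a torsor, it has a finite \'etale cover by the product of an Abelian variety and a finite \'etale $k$-scheme.) By Theorem \ref{1}, $\h(S)$ is finite-dimensional too.

Let $H^*$ denote \'etale cohomology over $\bar k$ with coefficients in $\Q_l$, where $l$ is a prime invertible in $k$. For $V=S$ or $A$, we set $\h^2(V)=(V,\pi_{2,V},0)$, where $\pi_{2,V}$ is any idempotent correspondence acting on $H^*(V)$ as the projection onto $H^2(V)$. The usual choices are those of Murre \cite{M} for surfaces and of Deninger and Murre \cite{DM} for Abelian varieties.

We also use the Betti numbers $b_1(S)=10$ and $b_2(S)=45$. These are classical over $\mathbb C$ \cite{CG}, and they hold in every characteristic by lifting $X$ and applying smooth and proper base change (see \cite{DLR} \S4.1). In particular, $b_2(A)=\binom{10}{2}=b_2(S)$.

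\begin{proof}[Proof of Theorem \ref{2}]
Let $\gamma$ be a right inverse of $\h(i)$, and put
\[
f=\pi_{2,S}\circ\h(i)\circ\pi_{2,A},\qquad \psi=\pi_{2,A}\circ\gamma\circ\pi_{2,S}.
\]
We have $i^*\gamma_*=\id$ on $H^2(S)$. Since $b_2(A)=b_2(S)$, we also have $\gamma_*i^*=\id$ on $H^2(A)$. We now conclude as in \cite{D}. The endomorphisms $f\circ\psi$ of $\h^2(S)$ and $\psi\circ f$ of $\h^2(A)$ differ from the identity by homologically trivial endomorphisms, which are nilpotent by Theorem \ref{Kim}. So both composites are invertible, and $f$ is an isomorphism.
\end{proof}

\end{document}
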